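\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf A short proof of fast propagation for KPP equations with slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and Roques showed that the level sets of a Fisher-KPP solution accelerate when the initial datum decays more slowly than every exponential, and they located these sets in terms of the datum. We give a short proof of their theorem, under weaker assumptions. Both the solution and a small negative power of it are bounded from above by solutions of linear heat equations. All parts of the theorem follow from these two bounds and one Gaussian integral. Traveling fronts are not used, and all levels between $0$ and $1$ are treated at once.
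\end{abstract}


\section{Introduction}\label{intro}

This note is about the position at large time of the solution of
\begin{equation}\label{cauchy}
\left\{\begin{array}{ll}
u_t=u_{xx}+f(u), & t>0,\ x\in\R,\\[3pt]
u(0,x)=u_0(x), & x\in\R,
\end{array}\right.
\end{equation}
when $u_0$ has a heavy tail on the right. The reaction term $f\in C^1([0,1])$ is of Fisher-KPP type \cite{f,kpp}: with $r=f'(0)$,
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad 0<f(s)\le rs\ \hbox{ for }0<s<1.
\end{equation}
The datum $u_0:\R\to(0,1]$ is continuous and satisfies
\begin{equation}\label{data}
\liminf_{x\to-\infty}u_0(x)>0,\qquad\lim_{x\to+\infty}u_0(x)=0,\qquad\lim_{x\to+\infty}e^{\eta x}u_0(x)=+\infty\ \hbox{ for all }\eta>0.
\end{equation}
We write $u$ for the classical solution of (\ref{cauchy}) with values in $[0,1]$.

Exponentially bounded tails lead to propagation at finite speed \cite{b,u}. Hamel and Roques \cite{hr} proved that under (\ref{data}) the speed is infinite, and that the transition from $1$ to $0$ takes place where $u_0(x)$ is roughly $e^{-rt}$. Their proof begins with the convergence of solutions to traveling fronts, which gives the infinite speed. To locate the transition, they build a truncated subsolution of small amplitude. A maximum principle in a domain with a moving boundary then controls the low level sets, and convergence to the slowest front carries the estimate over to the higher ones.

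Small subsolutions, combined with known spreading results, are also the basis of the extensions to $f'(0)=0$ in \cite{a,bcz}. Two other methods are available. Henderson \cite{h} multiplies a solution of the reaction equation by a diffusive factor, which he estimates with the Feynman-Kac formula. He obtains sharper positions, also in periodic media, when $f(s)/s$ is decreasing and $u_0'/u_0=o(1/|\ln u_0|)$. Liang, Xu and Zhou \cite{lxz} treat almost periodic media through a Hamilton-Jacobi limit.

Our purpose is to derive the main theorem of \cite{hr} from the linear maximum principle and the heat kernel alone. For $\lambda\in(0,1)$ and $t\ge0$, let
$$E_\lambda(t)=\{x\in\R:\ u(t,x)=\lambda\}.$$

\begin{theo}[Hamel and Roques {\cite[Theorem 1.1]{hr}}]\label{th1}
Assume $(\ref{kpp})$ and $(\ref{data})$.

$a)$ For each $t\ge0$, $u(t,x)\to0$ as $x\to+\infty$. Moreover, $\liminf_{x\to-\infty}u(t,x)$ tends to $1$ as $t\to+\infty$.

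$b)$ For each $\lambda\in(0,1)$, the set $E_\lambda(t)$ is compact and non-empty from some time $t_\lambda$ on, and
$$\frac{\min E_\lambda(t)}{t}\to+\infty\ \hbox{ as }t\to+\infty.$$

$c)$ Suppose in addition that $u_0$ is $C^2$ and nonincreasing on some half-line $[\xi_0,+\infty)$, with $u_0''=o(u_0)$ at $+\infty$. Let $\lambda\in(0,1)$, $\epsilon\in(0,r)$ and $\gamma,\Gamma>0$. Then there is $T\ge t_\lambda$ such that
\begin{equation}\label{location}
\gamma\,e^{-(r+\epsilon)t}\le u_0(x)\le\Gamma\,e^{-(r-\epsilon)t}\quad\hbox{for all }t\ge T\hbox{ and }x\in E_\lambda(t).
\end{equation}
\end{theo}

For example, if $u_0(x)=x^{-\alpha}$ for large $x$, with $\alpha>0$, then (\ref{location}) places every level set at $x=e^{(r/\alpha+o(1))t}$. The paper \cite{hr} also contains finer estimates for special data and a flattening theorem, which are not discussed here.

\begin{rem}{\rm In \cite{hr} it is further assumed that $u_0$ is uniformly continuous and that $f(s)\ge rs-Ms^{1+\beta}$ near $0$ for some $M\ge0$ and $\beta>0$. We need neither condition. The extra hypotheses of part~c) serve only to show that $u_0'=o(u_0)$ at $+\infty$. Hence (\ref{location}) holds for every datum satisfying (\ref{data}) which is $C^1$ near $+\infty$ and has this property, monotone or not.}
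\end{rem}

Theorem~\ref{th1} will be deduced from an explicit estimate, valid at all times and all points. Denote the heat flow by
$$P_t\phi(x)=\frac1{\sqrt{4\pi t}}\int_\R e^{-(x-y)^2/(4t)}\,\phi(y)\,dy\quad(t>0),\qquad P_0\phi=\phi.$$

\begin{theo}\label{th2}
Assume $(\ref{kpp})$ and $(\ref{data})$, and let $\rho\in(0,r)$ and $\mu\in(0,1)$. There is $\delta\in(0,1]$, depending only on $f$, $\rho$ and $\mu$, such that, on $[0,+\infty)\times\R$,
\begin{equation}\label{bounds}
0<u\le e^{rt}P_tu_0\qquad\hbox{and}\qquad u^{-\delta}\le\mu^{-\delta}+e^{-\rho\delta t}\,P_t(u_0^{-\delta}).
\end{equation}
\end{theo}

The first bound is the usual linearization at $0$. The second comes from Bernoulli's substitution $v=s^{-\delta}-\mu^{-\delta}$, which turns the equation $\dot s=\rho s\,(1-(s/\mu)^\delta)$ into $\dot v=-\rho\delta v$. The substitution is convex, so the diffusion term contributes with a favorable sign.

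For reaction terms of exactly this form, the device is old. Montroll \cite{m} studied variants of Fisher's equation which can be transformed into the heat equation, and Rosen \cite{ro} gave explicit upper and lower bounds for the reaction $as(1-bs^n)$. See also Larson \cite{la} and Rodrigo and Mimura \cite{rm} for comparison functions of this kind and their use in the study of fronts. Logistic profiles serve as barriers for an accelerating nonlocal equation in \cite{bghp}.

What we add is the use of a \emph{small} exponent. If $\delta$ is small enough, the Bernoulli nonlinearity lies below the given $f$, however close its slope $\rho$ is to $r$ and its zero $\mu$ is to $1$. One subsolution therefore has nearly the right growth rate and also reaches nearly the right height. This is what replaces the traveling fronts, the truncation and the moving boundary. The smallness of $\delta$ does not spoil the rate $\rho$, since $\delta$ cancels from the exponent $\rho\delta t$ on taking the power $1/\delta$.

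\medskip

\noindent{\bf Outline of the paper.} Theorem~\ref{th2} is proved in Section~\ref{sec2}, and Theorem~\ref{th1} in Section~\ref{sec3}.


\section{Bounds by the heat flow}\label{sec2}

We use the maximum principle in the following form \cite[Chapter~3]{pw}. Let $z$ be bounded and continuous on $[0,T]\times\R$, and $C^1$ in $t$ and $C^2$ in $x$ for $t>0$. If $z(0,\cdot)\le0$ and $z_t-z_{xx}\le kz$ for some bounded function $k$, then $z\le0$.

We also note that, by (\ref{data}) and $u_0\le1$, for each $\eta>0$ there is $A_\eta>0$ such that
\begin{equation}\label{growth}
u_0(y)^{-\delta}\le u_0(y)^{-1}\le A_\eta\,e^{\eta\max(y,0)}\quad\hbox{for all }y\in\R\hbox{ and }\delta\in(0,1].
\end{equation}
So $P_t(u_0^{-\delta})$ is finite and positive, is continuous up to $t=0$, and solves the heat equation for $t>0$.

\medskip

\noindent{\bf Proof of Theorem~\ref{th2}.} The function $z=u-e^{rt}P_tu_0$ vanishes at $t=0$, and $z_t-z_{xx}\le rz$ by (\ref{kpp}). Hence $u\le e^{rt}P_tu_0$.

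For the other bound, choose $s_1\in(0,\mu)$ such that $f(s)\ge\rho s$ on $[0,s_1]$. On $[s_1,\mu]$ the function $f$ has a positive minimum, while $1-(s/\mu)^\delta\to0$ uniformly as $\delta\to0$. We can thus fix $\delta\in(0,1]$ such that
\begin{equation}\label{minorant}
\rho s\,\big(1-(s/\mu)^\delta\big)\le f(s)\quad\hbox{for all }s\in[0,\mu].
\end{equation}
Put
$$V=e^{-\rho\delta t}P_t(u_0^{-\delta}),\qquad H(v)=(\mu^{-\delta}+v)^{-1/\delta},\qquad w=H(V).$$
Then $0<w<\mu$ and $w(0,\cdot)\le u_0$. Since $V_t-V_{xx}=-\rho\delta V$, $H'=-H^{1+\delta}/\delta$ and $H''>0$, we have
$$w_t-w_{xx}=-\rho\delta\,V H'(V)-H''(V)\,V_x^2\le\rho\,w^{1+\delta}\,V=\rho w\,\big(1-(w/\mu)^\delta\big)\le f(w),$$
where we used $V=w^{-\delta}-\mu^{-\delta}$ and then (\ref{minorant}). As $f$ is Lipschitz, the maximum principle applies to $z=w-u$ and gives $w\le u$. That is, $u>0$ and $u^{-\delta}\le\mu^{-\delta}+V$.\hfill$\Box$


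\section{Location of the level sets}\label{sec3}

It remains to estimate the heat flows in (\ref{bounds}). Since $e^{\eta|y|}\le e^{\eta y}+e^{-\eta y}$ and $P_t(e^{\pm\eta\,\cdot})(0)=e^{\eta^2t}$, for any $x\in\R$, any $K,\eta>0$ and any continuous $\phi\ge0$ we have
\begin{equation}\label{gauss}
\phi(y)\le K\,e^{\eta|y-x|}\ \hbox{ for all }y\in\R\quad\Longrightarrow\quad P_t\phi(x)\le2K\,e^{\eta^2t}\ \hbox{ for all }t\ge0.
\end{equation}

\medskip

\noindent{\bf Proof of Theorem~\ref{th1}.} \emph{Parts a) and b).} For fixed $t$, dominated convergence gives $P_tu_0(x)\to0$ as $x\to+\infty$. By (\ref{bounds}), $u(t,x)\to0$ too.

Let $c>0$ and $\mu\in(0,1)$. Take $\delta$ from Theorem~\ref{th2} with $\rho=r/2$, and then $\eta>0$ so small that $\eta c+\eta^2<\rho\delta$. If $x\le ct$, then $\max(y,0)\le ct+|y-x|$ for all $y$. So (\ref{bounds}), (\ref{growth}) and (\ref{gauss}) give
$$u(t,x)^{-\delta}\le\mu^{-\delta}+2A_\eta\,e^{(\eta c+\eta^2-\rho\delta)t}\quad\hbox{for all }x\le ct.$$
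The last term tends to $0$ as $t\to+\infty$, and $\mu<1$ is arbitrary. Therefore
$$\lim_{t\to+\infty}\ \inf_{x\le ct}u(t,x)=1\quad\hbox{for every }c>0.$$
This completes part~a). It also shows that, for large $t$, the continuous function $u(t,\cdot)$ exceeds $\lambda$ on $(-\infty,ct]$. As it tends to $0$ at $+\infty$, the set $E_\lambda(t)$ is a non-empty compact subset of $(ct,+\infty)$. Since $c$ is arbitrary, part~b) follows.

\medskip

\emph{Part c).} We first check that $u_0'=o(u_0)$ at $+\infty$, a fact already noted in \cite{hr}. For $x\ge\xi_0$, let $\omega(x)=\sup_{[x,+\infty)}|u_0''|/u_0$, which tends to $0$. For any $L>0$, Taylor's formula and the monotonicity of $u_0$ give
$$0<u_0(x+L)\le u_0(x)+L\,u_0'(x)+\tfrac12L^2\,\omega(x)\,u_0(x).$$
Thus $0\le-u_0'(x)/u_0(x)\le1/L+L\,\omega(x)/2$, and it suffices to let $x\to+\infty$ and then $L\to+\infty$.

Now fix $\mu\in(\lambda,1)$, take $\delta$ from Theorem~\ref{th2} with $\rho=r-\epsilon/2$, and define $\eta>0$ by $\eta^2=\delta\epsilon/4$. Choose $\xi\ge\xi_0$ such that $|u_0'|\le\eta u_0$ on $[\xi,+\infty)$. Then $\ln u_0$ is $\eta$-Lipschitz on $[\xi,+\infty)$, and it is bounded on $(-\infty,\xi]$ by (\ref{data}). So there is $B\ge1$ such that
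$$|\ln u_0(y)-\ln u_0(x)|\le\ln B+\eta|y-x|\quad\hbox{for all }x,y\in\R.$$
For $|p|\le1$, this yields $u_0(y)^p\le B\,u_0(x)^p\,e^{\eta|y-x|}$, and hence, by (\ref{gauss}),
$$P_t(u_0^p)(x)\le2B\,e^{\delta\epsilon t/4}\,u_0(x)^p.$$
Insert this into (\ref{bounds}), with $p=1$ and with $p=-\delta$. At any point $x\in E_\lambda(t)$ we find
$$\lambda\le2B\,e^{(r+\epsilon/4)t}\,u_0(x)\qquad\hbox{and}\qquad0<\lambda^{-\delta}-\mu^{-\delta}\le2B\,\big(e^{(r-3\epsilon/4)t}\,u_0(x)\big)^{-\delta}.$$
In other words,
$$\frac{\lambda}{2B}\,e^{-(r+\epsilon/4)t}\le u_0(x)\le\Big(\frac{2B}{\lambda^{-\delta}-\mu^{-\delta}}\Big)^{1/\delta}e^{-(r-3\epsilon/4)t}.$$
The constants do not depend on $t$ or $x$, so (\ref{location}) holds for all large $t$.\hfill$\Box$


\end{document}
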